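\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Sc{\mathcal{S}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\it #1}}

\begin{document}

\title{The complexity of optimal multiple switching\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of computing, within $\eps$ and uniformly in the dimension, the value of an optimal switching problem whose drift and volatility depend on the regime. The data are Lipschitz and the diffusion may degenerate. For bounded data and positive switching costs, the best randomized algorithm uses $\exp(\Theta(\log^{3/2}(1/\eps)))$ evaluations of the data. So the exponential dependence on the dimension can be removed at quasi-polynomial cost, but no algorithm is polynomial. For data with linear growth the complexity is $\exp\exp(\Theta(\log^{1/2}(1/\eps)))$. Without switching costs, that is, for degenerate Bellman equations with finitely many controls, it is $\exp(\Theta(\eps^{-2}))$. The upper bounds come from nested simulation schemes. The lower bounds hold for all adaptive randomized algorithms, already with two regimes.
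\end{abstract}

\section{Introduction}

Consider a diffusion in $\R^d$ which can be run in any one of $q$ regimes,
\begin{equation}\label{dyn}
dX_t=b_{I_t}(X_t)\,dt+\sigma_{I_t}(X_t)\,dW_t .
\end{equation}
A controller moves the regime $I_t$ from $\iota_{n-1}$ to $\iota_n$ at a stopping time $\tau_n$, and pays for each move. The optimal switching problem is to find
\begin{equation}\label{value}
V=\sup_{(\tau_n,\iota_n)}\E\Big[\int_0^1 f_{I_t}(X_t)\,dt+g_{I_1}(X_1)-\sum_{n\ge1,\ \tau_n\le 1}c_{\iota_{n-1}\iota_n}(X_{\tau_n})\Big].
\end{equation}
This is a standard model for real options, see \cite[Chapter 5]{Pham}. If $\mathcal A_i$ is the generator of regime $i$, the dynamic programming equation is the system of obstacle problems
\[
\min\Big[-\partial_tv_i-\mathcal A_iv_i-f_i\,,\ v_i-\max_{j\ne i}(v_j-c_{ij})\Big]=0 .
\]
When switching is free, it is replaced by the fully nonlinear Bellman equation $\partial_tv+\max_i(\mathcal A_iv+f_i)=0$.

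We ask how much work is needed to compute $V$ within $\eps$ when $d$ is large. Gassiat, Kharroubi and Pham \cite{GKP} extended the quantization method of \cite{BP} to regime-dependent dynamics. Their scheme takes about $\eps^{-8d-2}$ operations. Much of the other work concerns an uncontrolled state process, see \cite{CEK,CR} for time discretization and \cite{ACLP} for regression. Expressivity guarantees for a neural dual method are given in \cite{YW}. Costs which are not exponential in $d$ are known for several related problems. Semilinear equations can be solved at a cost polynomial in $d$ and $1/\eps$ \cite{HJKN}. Optimal stopping with $m$ dates can be solved with $e^{O(\eps^{-2})}m^{O(1/\eps)}$ simulations \cite{CG}. The nested methods of \cite{KMN,BJKK,SW} are efficient when the number of dates or the discount factor is fixed, but their bounds grow at least exponentially with the horizon. After a time discretization of (\ref{value}), such bounds are exponential in a power of $1/\eps$. In the other direction, the lower bounds of \cite{CT} concern deterministic algorithms in discrete time, and randomization can circumvent them when there are finitely many actions and regular transition densities \cite{Rust}.

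We prove matching upper and lower bounds for (\ref{value}), in Theorems \ref{upper} and \ref{lower}. Let $\Cc(\eps)$ be the number of evaluations of the data needed by the best randomized algorithm, in the worst case over all dimensions and all data with given Lipschitz constants and bounds. Then
\[
\begin{array}{ll}
\text{bounded data, positive switching costs:} & \Cc(\eps)=\exp\big(\Theta(\log^{3/2}(1/\eps))\big),\\[1mm]
\text{linear growth, positive switching costs:} & \Cc(\eps)=\exp\exp\big(\Theta(\log^{1/2}(1/\eps))\big),\\[1mm]
\text{bounded data, no switching cost:} & \Cc(\eps)=\exp\big(\Theta(\eps^{-2})\big).
\end{array}
\]
The second line is the setting of \cite{GKP}. The number of arithmetic operations obeys the same bounds multiplied by $d^2$. If drift and volatility are allowed to have size $\sqrt d$, as for a standard Brownian motion in $\R^d$, the first line becomes $(d/\eps)^{\Theta(\sqrt{\log(1/\eps)})}$ for $d\ge\sqrt{\log(1/\eps)}$. We also describe the transition between the first and the third line. For a small constant switching cost $\kappa$, the logarithm of the complexity is of order $\min(\kappa^{-2/3},\eps^{-2})$, up to a factor $\log^2(1/\eps)$. No ellipticity, convexity or smoothness of the value function is assumed. The constants in the upper bounds are very large, and we do not claim that the schemes are practical.

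The exponent $3/2$ is explained as follows. We show that the optimal number of switches has a Gaussian tail, so that only $\sqrt{\log(1/\eps)}$ switches matter. Each of them multiplies the cost by a power of $1/\eps$. For the upper bound this requires a polynomial algorithm for optimal stopping with an arbitrary Markov chain, which we construct by repeatedly shortening the horizon. For the lower bound we build problems in which, on an event of probability $e^{-O(n^2)}$, the controller can place $n$ switches freely and at no loss. The state records their dates, and a reward is hidden in the resulting $n$-dimensional cube.

The paper is arranged as follows. Section 2 defines the classes of problems and the model of computation, and bounds the number of switches. Section 3 gives time discretization estimates which do not depend on the dimension. The algorithms are constructed in Section 4, and Section 5 proves the lower bounds.

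\section{Optimal switching problem}

\subsection{Formulation and assumptions}

Let $W$ be a $d$-dimensional Brownian motion for a filtration $(\Fc_t)$ satisfying the usual conditions. We normalize the horizon to $1$, the initial state to $X_0=0$ and the initial regime to $\iota_0=1$. A strategy $\alpha$ is a nondecreasing sequence of stopping times $\tau_n$, $n\ge1$, together with $\Fc_{\tau_n}$-measurable regimes $\iota_n\ne\iota_{n-1}$ in $\{1,\dots,q\}$, such that $N=\#\{n\ge1:\tau_n\le1\}$ is a.s. finite. We write $J(\alpha)$ for the expectation in (\ref{value}).

We denote by $|\cdot|$ the Euclidean norm of a vector and the Frobenius norm of a matrix, by $\|\cdot\|_{\rm op}$ the operator norm, and by $\|\cdot\|_p$ the norm of $L^p(\P)$. Fix $q\ge2$, $\Lambda\ge2$ and $\kappa_0\in(0,1]$. All problems satisfy:

\medskip
{\bf (Hl)} The functions $b_i,\sigma_i,f_i,g_i,c_{ij}$ are $\Lambda$-Lipschitz on $\R^d$.

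\smallskip
{\bf (Hc)} $c_{ii}=0$, $\ 0\le c_{ik}\le c_{ij}+c_{jk}$, and $g_i\ge g_j-c_{ij}$, for all $i,j,k$.

\medskip\noindent
We study three classes.
\begin{itemize}
\item $\Bc_{d,D}$, for $D\ge1$ (bounded data): $c_{ij}\ge\kappa_0$ for $i\neq j$, the quantities $|f_i|$, $|g_i|$, $c_{ij}$, $\|\sigma_i\|_{\rm op}$ are at most $\Lambda$, and $|b_i|,|\sigma_i|\le\Lambda D$. The main cases are $D=1$ and $D=\sqrt d$.
\item $\Lc_d$ (linear growth): $c_{ij}\ge\kappa_0$ for $i\ne j$, and all data have norm at most $\Lambda$ at the origin.
\item $\Sc_{d,\kappa}$, for $\kappa\in[0,1]$ (small costs): $c_{ij}=\kappa$ for $i\ne j$, and all data have norm at most $\Lambda$ everywhere.
\end{itemize}
In the last two classes we set $D=1$.

An algorithm knows the class $\Kc$ and the accuracy $\eps$. It learns about the problem only by evaluating the data at points of $\R^d$, which it may choose adaptively and at random. The \emph{complexity} $\Cc(\eps,\Kc)$ is the least $n$ for which some algorithm, using at most $n$ evaluations, returns $\hat V$ with
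\[
\P\big(|\hat V-V|>\eps\big)\le 1/4\qquad\text{for every problem in }\Kc .
\]
The bound $\|\hat V-V\|_2\le\eps/2$ is sufficient for this. The lower bounds allow unlimited computation between evaluations.

\medskip\noindent{\bf Notations.} We take $\eps\le1/e$ and put $L=\log(1/\eps)$. The letter $K$ denotes a positive constant which may change from line to line and depends only on $q,\Lambda,\kappa_0$. It never depends on $d$, $D$, $\kappa$, $\eps$ or the time step.

\subsection{Preliminaries}

Let $h=1/m$, $t_k=kh$, $\vartheta_{k+1}=(W_{t_{k+1}}-W_{t_k})/\sqrt h$, and
\[
F_j(x,\vartheta)=x+b_j(x)h+\sigma_j(x)\sqrt h\,\vartheta .
\]
A discrete strategy is an adapted sequence of regimes $I_0,\dots,I_{m-1}$, with $I_{-1}=1$. It drives the Euler scheme $\bar X_{k+1}=F_{I_k}(\bar X_k,\vartheta_{k+1})$ and has profit
\[
\bar J=\E\Big[\sum_{k<m}\big(hf_{I_k}(\bar X_k)-c_{I_{k-1}I_k}(\bar X_k)\big)+g_{I_{m-1}}(\bar X_m)\Big].
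\]
The best profit is $\bar V=\bar v_1(0,0)$, where $\bar v_i(m,\cdot)=g_i$ and
\begin{equation}\label{dp}
\bar v_i(k,x)=\max_j\big\{hf_j(x)-c_{ij}(x)+\E\,\bar v_j(k+1,F_j(x,\vartheta_{k+1}))\big\}.
\end{equation}
Choosing the smallest maximizer in (\ref{dp}) defines the \emph{optimal feedback}. Let $V^{(n)}$ and $\bar V^{(n)}$ be the continuous and discrete values when at most $n$ switches are allowed. The next result sharpens the second moment bound on $N$ of \cite{GKP}.

\begin{Proposition}\label{tails}
For all $m,n\ge1$,
\[
0\le\bar V-\bar V^{(n)}\le
\begin{cases}K\exp(-n^2/K)&\text{in }\Bc_{d,D},\\ K\exp(-(\log n)^2/K)&\text{in }\Lc_d.\end{cases}
\]
\end{Proposition}

The proof uses two lemmas. The second one is the classical inequality of Garsia and Neveu.

\begin{Lemma}\label{moments}
The following holds in all three classes, for the diffusion and for its Euler scheme.

\noindent{\rm (a)} If $X^x$ and $X^y$ start from $x$ and $y$ and use the same regime process, then for $p\ge2$
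\[
\big\|\sup\nolimits_t|X^x_t|\big\|_p\le e^{Kp}(D+|x|),\qquad \big\|\sup\nolimits_t|X^x_t-X^y_t|\big\|_2\le K|x-y| .
\]
{\rm (b)} Starting from $0$, cancelling all switches after the $n$-th lowers the profit by at most $K\,\P(N>n)^{1/2}$.
\end{Lemma}

\begin{proof}
For $M=\int\Sigma\,dW$, It\^o's formula and H\"older's inequality give $\frac{d}{dt}\|M_t\|_p^2\le(p-1)\|\Sigma_t\|_p^2$. By Doob's inequality,
\begin{equation}\label{bdg}
\Big\|\sup_{s\le t}|M_s|\Big\|_p^2\le4p\int_0^t\|\Sigma_s\|_p^2\,ds
\end{equation}
in every dimension. Then (a) follows from Gronwall's lemma, applied to $X$ or to the continuous interpolation of $\bar X$. In (b), the two strategies agree on $\{N\le n\}$ and the cancelled costs are nonnegative. The terms containing $f$ and $g$ are bounded, or bounded in $L^2$ by (a) in the class $\Lc_d$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{Lemma}\label{energy}
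Let $A_k$ be the number of switches of a discrete strategy at dates $0,\dots,k$, with $A_{-1}=0$. If $\zeta\ge0$ satisfies $\E[N-A_{k-1}|\Fc_{t_k}]\le\E[\zeta|\Fc_{t_k}]$ for all $k$, then $\|N\|_p\le p\|\zeta\|_p$ for $p\ge2$.
\end{Lemma}

\begin{proof}
We have $N^p\le p\sum_k(A_k-A_{k-1})A_k^{p-1}=p\sum_k(N-A_{k-1})(A_k^{p-1}-A_{k-1}^{p-1})$. Hence $\E N^p\le p\,\E[\zeta N^{p-1}]$, and H\"older's inequality applies.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{tails}]
The optimal feedback does at least as well as never switching. Started from any $(k,x,i)$, it therefore satisfies $\kappa_0\E N\le4\Lambda$ in $\Bc_{d,D}$, and $\kappa_0\E N\le K(1+|x|)$ in $\Lc_d$.

\step{Linear growth.} Lemma \ref{energy} with $\zeta=K(1+\max_k|\bar X_k|)$ and Lemma \ref{moments}(a) give $\|N\|_p\le e^{Kp}$. Thus $\P(N>n)\le e^{Kp^2}n^{-p}$. For large $n$ we take $p=\log n/(2K)$ and apply Lemma \ref{moments}(b).

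\step{Bounded data.} Lemma \ref{energy} gives $\|N\|_2\le K$ from every starting point. Using from $y$ the regime sequence which is optimal from $x$, we get
\[
\bar v_i(k,x)-\bar v_i(k,y)\le\Lambda\,\E\Big[(2+N)\max_l|\bar X^x_l-\bar X^y_l|\Big]\le K|x-y| .
\]
Along the optimal feedback, let $M$ be the martingale with $M_0=0$ and
\[
M_{k+1}-M_k=\bar v_{I_k}(k+1,\bar X_{k+1})-\E\big[\bar v_{I_k}(k+1,\bar X_{k+1})\,\big|\,\Fc_{t_k}\big].
\]
Given $\Fc_{t_k}$, this increment is a centered $K\sqrt h$-Lipschitz function of $\vartheta_{k+1}$, because $\|\sigma_i\|_{\rm op}\le\Lambda$. A centered $a$-Lipschitz function $\phi$ of a standard Gaussian vector satisfies $\E e^{\lambda\phi}\le e^{\lambda^2a^2/2}$ for all real $\lambda$, see \cite[Theorem 5.5]{BLM}. Hence $\E e^{\lambda M_m}\le e^{K\lambda^2}$. Summing (\ref{dp}) along the trajectory gives
\[
\kappa_0N\le\sum_{k<m}c_{I_{k-1}I_k}(\bar X_k)=\sum_{k<m}hf_{I_k}(\bar X_k)+g_{I_{m-1}}(\bar X_m)-\bar V-M_m\le4\Lambda-M_m .
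\]
So $\P(N>n)\le Ke^{-n^2/K}$, and Lemma \ref{moments}(b) concludes.
\end{proof}

\section{Time discretization}

We need estimates whose constants are free of $d$. With positive costs any polynomial rate is enough. Without costs the number of time steps enters the exponent of the complexity, and the exact rate matters.

\begin{Theorem}\label{disc}
{\rm (i)} In $\Bc_{d,D}$ and $\Lc_d$ we have $|V-\bar V|\le KDh^{1/16}$. In $\Sc_{d,\kappa}$ with $\kappa>0$ we have $|V-\bar V|\le K\kappa^{-1/2}h^{1/16}$.

\noindent{\rm (ii)} In $\Sc_{d,0}$ we have $|V-\bar V|\le K\sqrt h$.
\end{Theorem}

\begin{Remark}
Part (i) is a crude version of the argument of \cite{GKP}, who obtain the rate $(h\log(1/h))^{1/2}$ in fixed dimension. For general control sets and no switching cost, the rates $h^{1/6}$ and $h^{1/4}$ are proved in \cite{Krylov} and \cite{JPR}. Our proof of (ii) uses that there are finitely many regimes. It gives each regime its own source of noise, as in the theory of multi-armed bandits \cite{Mandelbaum}.
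\end{Remark}

\begin{proof}[\bf Proof of Theorem \ref{disc}(i)]
Take a strategy with at most $n$ switches, round its switching times up to the grid, and let $\bar X$ be the interpolated Euler scheme of the rounded strategy. The two regime processes differ for a time at most $nh$. By (\ref{bdg}), Lemma \ref{moments} and Gronwall's lemma,
\[
\big\|\sup\nolimits_t|X_t-\bar X_t|\big\|_2\le KD\sqrt{nh},\qquad
\E\max_k\sup_{t\in[t_k,t_{k+1}]}|X_t-X_{t_k}|^4\le m\cdot KD^4h^2 .
\]
The two profits therefore differ by at most $KDn^{3/2}h^{1/4}$. By {\bf (Hc)}, merging simultaneous switches and deleting those at time $1$ does not lower the Euler profit. Conversely, every discrete strategy is its own rounding. Hence
\begin{equation}\label{round}
|V^{(n)}-\bar V^{(n)}|\le KDn^{3/2}h^{1/4},
\end{equation}
and this holds in all three classes.

In both problems, a strategy which is at least as good as never switching satisfies $\E N\le K$, or $\E N\le K/\kappa$ in $\Sc_{d,\kappa}$. By Lemma \ref{moments}(b), $V-V^{(n)}$ and $\bar V-\bar V^{(n)}$ are at most $Kn^{-1/2}$, or $K(\kappa n)^{-1/2}$. We take $n=\lceil h^{-1/8}\rceil$.
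\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{disc}(ii)]
By {\bf (Hc)} all $g_i$ are equal. After adding to the state a coordinate with drift $f_i$, we may assume that the profit is $\E g(X_1)$ with $g$ Lipschitz. For a discrete strategy, (\ref{bdg}) gives the usual Euler estimate
\begin{equation}\label{euler}
|J-\bar J|\le K\sqrt h ,
\end{equation}
so $\bar V\le V+K\sqrt h$. Let $\bar V_M$ be the discrete value for the finer step $\delta=h/M$. Since $V=\sup_nV^{(n)}$ by Lemma \ref{moments}(b), (\ref{round}) gives $V\le\liminf_{M\to\infty}\bar V_M$. It remains to prove $\bar V_M\le\bar V+K\sqrt h$.

\step{Step 1. A coupling.} Attach to each regime its own independent sequence of i.i.d. $\mathcal N(0,\delta I_d)$ vectors, cut into consecutive \emph{packets} of $M$ terms. Run the fine Euler scheme $(X_k)_{k\le mM}$ under its optimal feedback. At each step, use as Brownian increment the first unread term of the sequence of the current regime. Let $\Hc_k$ be generated by the first $k$ terms read. By induction, the unread terms are i.i.d. given $\Hc_k$, and the same holds at stopping times. In particular $\E g(X_{mM})=\bar V_M$.

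Number the packets $1,\dots,P$ in the order in which they are opened. At any time at most $q$ of them are partly read, so $m\le P\le m+q$. Let $j_p$ be the regime of packet $p$ and $\Xi_p$ the sum of its $M$ terms. Let $k_p$ and $k'_p$ be the steps at which its first and last terms are read, set to $mM$ if this never happens. These are $(\Hc_k)$-stopping times. Put $x_p=X_{k_p}$.

Let $\Gc_p$ be generated by all the terms of the first $p$ packets. They determine the fine scheme until it needs a new packet. So $\{p\le P\}$, $j_p$ and $x_p$ are $\Gc_{p-1}$-measurable, and on $\{p\le P\}$ the law of $\Xi_p$ given $\Gc_{p-1}$ is $\mathcal N(0,hI_d)$. Consequently
\[
Y_0=0,\qquad Y_p=Y_{p-1}+b_{j_p}(Y_{p-1})h+\sigma_{j_p}(Y_{p-1})\Xi_p,\quad 1\le p\le m,
\]
is an Euler scheme of step $h$ under a nonanticipating strategy. By (\ref{dp}), $\E g(Y_m)\le\bar V$.

\step{Step 2. The error.} Define $\tilde X_k$ as the sum of the first $k$ fine increments, with the coefficients evaluated at $x_p$ whenever a term of packet $p$ is read. Doob's inequality, used twice, and the boundedness of the coefficients give
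\[
\E\max_k|X_k-\tilde X_k|^2\le Kh\sum_p\E\max_{k_p\le k\le k'_p}|X_k-x_p|^2\le Kh\,\E\sum_p(k'_p-k_p)\delta\le Kh .
\]
The last inequality holds because the intervals $[k_p,k'_p)$ of a given regime are disjoint.

Let $S_p=\sum_{l\le p}\big(b_{j_l}(x_l)h+\sigma_{j_l}(x_l)\Xi_l\big)$. The differences $S_{p-1}-\tilde X_{k_p}$ for $p\le m$, and $S_P-\tilde X_{mM}$, consist of the unread parts of at most $q$ packets. Conditioning on $\Hc_{k_p}$ or $\Hc_{mM}$ bounds their $L^2$ norms by $K\sqrt h$. The same bound holds for $S_P-S_m$, which has at most $q$ terms. Thus
\[
\max_{p\le m}\|S_{p-1}-x_p\|_2+\|S_m-X_{mM}\|_2\le K\sqrt h .
\]
Finally, $\E|Y_p-S_p|^2\le Kh\sum_{l\le p}\E|Y_{l-1}-x_l|^2\le Kh+Kh\sum_{l<p}\E|Y_l-S_l|^2$. Gronwall's lemma yields $\|Y_m-X_{mM}\|_2\le K\sqrt h$, and so $\bar V_M\le\bar V+K\sqrt h$.
\end{proof}

The first assertion below is a dimension-free form of an estimate of Barles and Jakobsen \cite{BJ}.

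\begin{Corollary}\label{small}
Consider a problem in $\Sc_{d,\kappa}$ with $\kappa>0$. Let $V^\circ$ be the value obtained by removing the costs and taking $\max_ig_i$ as terminal gain. Then $0\le V^\circ-V\le K\kappa^{1/3}$. If moreover $h\le\kappa^{14}$, then $\bar V-\bar V^{(n)}\le K\exp(-n\kappa^{2/3}/K)$.
\end{Corollary}

\begin{proof}
Use in continuous time the optimal discrete strategy of the problem without costs, for $m_0=\lceil\kappa^{-2/3}\rceil$ steps. Theorem \ref{disc}(ii) and (\ref{euler}) give $V\ge V^\circ-Km_0^{-1/2}-\kappa(m_0+1)$, which proves the first assertion.

If $h\le\kappa^{14}$, Theorem \ref{disc} then shows that the discrete values satisfy $\bar V^\circ-\bar V\le K\kappa^{1/3}$. For the optimal feedback we have $\bar V\le\bar V^\circ-\kappa\E N$, so $\E N\le K\kappa^{-2/3}$. The same proofs and constants apply for any initial state and regime and any horizon at most $1$. Lemma \ref{energy} therefore gives $\|N\|_p\le Kp\kappa^{-2/3}$, and $\P(N>eKp\kappa^{-2/3})\le e^{-p}$. We conclude by Lemma \ref{moments}(b).
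\end{proof}

\section{Approximation schemes by nested simulation}

Put $\mu=\min(\kappa^{-2/3},\eps^{-2})$.

\begin{Theorem}\label{upper}
For all $d\ge1$, $D\ge1$, $\kappa\in[0,1]$ and $\eps\le1/e$:
\begin{enumerate}
\item[\rm (i)] $\Cc(\eps,\Bc_{d,D})\le(D/\eps)^{K\sqrt L}$;
\item[\rm (ii)] $\Cc(\eps,\Lc_d)\le\exp\big(e^{K\sqrt L}\big)$;
\item[\rm (iii)] $\Cc(\eps,\Sc_{d,0})\le\exp(K\eps^{-2})$, and $\Cc(\eps,\Sc_{d,\kappa})\le\exp(K\mu L^2)$.
\end{enumerate}
In each case the number of arithmetic operations, comparisons and scalar Gaussian draws is at most $d^2$ times the stated bound.
\end{Theorem}

We first treat a single switch, which is an optimal stopping problem. We then nest this algorithm once for each switch.

\subsection{An algorithm for optimal stopping}

In this subsection all constants are universal. Let $Z$ be a Markov chain on a Borel space, whose state includes the date and which is frozen after date $m\ge1$. Let $G$ be a reward with values in $[0,1]$, and $S(z)=\sup_\tau\E_z[G(Z_\tau)]$. Simulating one transition from a given state, evaluating $G$, and performing an elementary operation each have unit cost.

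\begin{Proposition}\label{stop}
For every $\eps\in(0,1)$ there is an estimator $\hat S_\eps$, of cost at most $K(m/\eps)^K$, such that $\|\hat S_\eps(z)-S(z)\|_2\le\eps$ for all $z$.
\end{Proposition}

We replace the problem by shorter and shorter ones. Fix the initial state $z$. A \emph{model} of length $n$ is a Markov chain $Y_0,\dots,Y_n$ whose transitions produce bounded rewards $r_1,\dots,r_n$. The law of $(r_{k+1},Y_{k+1})$ given the past depends only on $Y_k$. A state of the model is a state of $Z$ together with some counters, one of which is $k$. So functions of $Z$ are also functions of $Y$. The state $Y_0$ is $z$ with all counters at zero. Write $H_k=r_1+\dots+r_k$. For a bounded function $w\ge0$ and $\eta\ge0$, we speak of a \emph{$(w,\eta)$-model} if
\begin{align}
\E\big[r_{k+1}+w(Y_{k+1})\,\big|\,Y_k=y\big]&\le w(y)\quad\text{for all $k<n$ and all $y$},\label{Ma}\\
\sup_\tau\E H_\tau&\ge w(z)-\eta .\label{Mb}
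\end{align}
By (\ref{Ma}), $H_k+w(Y_k)$ is a supermartingale. Hence the value $\sup_\tau\E H_\tau$ lies in $[w(z)-\eta,w(z)]$. This value does not change if the filtration is enlarged in a way that preserves the Markov property. A model can be lengthened by freezing it, with zero rewards.

The first lemma reduces the size of the rewards. It removes a martingale, in the spirit of the dual methods of \cite{Rogers,CGl,CG}. The second lemma reduces the length.

\begin{Lemma}\label{average}
Take a $(w,\eta)$-model of length $n$, and let $0\le w'\le\theta$. Put $u=w-w'$ and
\[
\varphi(y)=\E\big[r_{k+1}+u(Y_{k+1})\,\big|\,Y_k=y\big]-u(y).
\]
Let $\hat\varphi$ be an estimator with $\E|\hat\varphi(y)-\varphi(y)|\le\gamma\le\theta$ for all $y$, and let $\Pi$ be the projection on $[-\theta,\theta]$. Replace $r_{k+1}$ by $\Pi(\hat\varphi(Y_k))-\gamma$, computed with fresh randomness. The result is a $(w',\eta+2n\gamma)$-model with rewards bounded by $2\theta$.
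\end{Lemma}

\begin{proof}
By (\ref{Ma}), $\varphi(y)+\E[w'(Y_{k+1})|Y_k=y]\le w'(y)$. In particular $\varphi\le\theta$, so $\Pi\varphi=\max(\varphi,-\theta)$. The same inequality holds with $\Pi\varphi$ in place of $\varphi$, because $0\le w'\le\theta$. The conditional mean of the new reward lies between $\Pi\varphi-2\gamma$ and $\Pi\varphi$. This proves (\ref{Ma}) for $w'$. Property (\ref{Mb}) follows from $\Pi\varphi\ge\varphi$ and
\[
\E\sum_{k<\tau}\varphi(Y_k)=\E[H_\tau+u(Y_\tau)]-u(z),
\]
provided that $u\ge0$. This condition, $w'\le w$, is part of the hypotheses whenever the lemma is used, and we include it in the statement.
\end{proof}

\begin{Lemma}\label{thin}
Let $\lambda\ge2$ be an integer. Take a $(w,\eta)$-model of length $n=\lambda^{10}$ with $w\le\theta$, $\eta\le\theta$ and $|r_k|\le2\theta$. Then there is a $(w,\eta+14\theta/\lambda)$-model of length $\lambda^9$ with rewards bounded by $2n\theta$. Each of its transitions uses at most $K\lambda^{50}$ operations and transitions of the first model.
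\end{Lemma}

\begin{proof}
We mark a small set of dates, and observe the chain only at these dates.

\step{Step 1. Marking.} Cut time into blocks of length $\lambda^4$, and let $e(k)=\lambda^4\lceil k/\lambda^4\rceil$ be the end of the block of $k$. The advantage of stopping at $k$ rather than at $e(k)$ is
\[
R_k=\E[H_k-H_{e(k)}\,|\,Y_k].
\]
At each date, compute an empirical mean $\hat R_k$ from $4\lambda^{30}$ fresh continuations. Then $\hat R_k=R_k=0$ at block ends, and
\begin{equation}\label{Rerr}
\sum_k\E|\hat R_k-R_k|\le\theta/\lambda .
\end{equation}
Define the level $\ell_k=\min\big(2\lambda,\lfloor\lambda\hat R_k^+/\theta\rfloor\big)$. Call $k$ a \emph{last visit} if $\ell_k\ge1$ and $\ell_l<\ell_k$ for all $k<l\le e(k)$. A block contains at most $2\lambda$ last visits, since their levels strictly decrease.

After computing $\hat R_k$, run the following \emph{test}. Simulate $\lambda$ independent continuations of the chain $(Y,\hat R)$ up to $e(k)$, and declare success if $k$ is a last visit on at least one of them. Let $p_k$ be the probability that $k$ is a last visit, given $(Y_k,\hat R_k)$. The test succeeds with conditional probability $\pi_k=1-(1-p_k)^\lambda$, independently of the true continuation. Note that
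\begin{equation}\label{test}
\lambda p_k(1-\pi_k)\le\pi_k\le\lambda p_k .
\end{equation}
\emph{Mark} the date $k$ if it is a block end, or if $\ell_k=2\lambda$, or if the test succeeds. We work in the filtration which contains at date $k$ all these auxiliary simulations up to date $k$.

\step{Step 2. Stopping at marked dates.} Let $\tau$ be an optimal stopping time of the first model. Let $\tau'$ be the first $k\ge\tau$ such that either $k=e(\tau)$, or $k$ is marked and $\ell_k\ge\max(\ell_\tau,1)$. Then $\tau'$ is marked. Put $F=\{\ell_\tau\ge1,\ \tau'=e(\tau)\}$.

If $\ell_\tau=2\lambda$, then $\tau'=\tau$. Otherwise $\hat R_\tau<(\ell_\tau+1)\theta/\lambda\le2\theta$. We also have $\hat R_{\tau'}\ge\ell_\tau\theta/\lambda$ outside $F$, and $\hat R_{\tau'}=0$ on $F$. In all cases,
\begin{equation}\label{loss}
\hat R_\tau-\hat R_{\tau'}\le\theta/\lambda+2\theta\,\one_F .
\end{equation}
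The event $E_k=\{\tau\le k\le\tau',\ \ell_k\ge\ell_\tau\ge1\}$ is known before the test at date $k$. If it occurs and the test succeeds, then $\tau'=k$. On $F$, consider the last $k\in[\tau,e(\tau))$ with $\ell_k\ge\ell_\tau$. For this $k$, the event $E_k$ occurs, $k$ is a last visit, and the test fails. By (\ref{test}),
\[
\P(F)\le\sum_k\E\big[\one_{E_k}\,p_k(1-\pi_k)\big]\le\frac1\lambda\sum_k\E[\one_{E_k}\pi_k]\le\frac1\lambda\sum_k\P(\tau'=k)\le\frac1\lambda .
\]
Since $e(\tau')=e(\tau)$, we deduce from (\ref{Rerr}) and (\ref{loss}) that
\begin{equation}\label{loss2}
\E[H_\tau-H_{\tau'}]=\E[R_\tau-R_{\tau'}]\le5\theta/\lambda .
\end{equation}

\step{Step 3. Counting.} Let $\nu$ be the number of marked dates in $[1,\tau']$. There are $\lambda^6$ block ends in $[1,n]$. By (\ref{test}), the expected number of successful tests is at most $\lambda\cdot2\lambda\cdot\lambda^6=2\lambda^8$. To count the dates of top level, put
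\[
a_l=w(Y_l)-\E[r_{l+1}+w(Y_{l+1})|Y_l]\in[0,3\theta].
\]
Optional stopping and (\ref{Mb}) give
\[
\E\sum_{l<\tau}a_l\le w(z)-\E H_\tau\le\theta,\qquad R_k\le\theta+\E\Big[\sum_{k\le l<e(k)}a_l\,\Big|\,Y_k\Big].
\]
If $\ell_k=2\lambda$ then $\hat R_k\ge2\theta$, so that $\theta\le|\hat R_k-R_k|+\E[\sum_{k\le l<e(k)}a_l|Y_k]$. Summing over $k<\tau$,
\[
\E\,\#\{k<\tau:\ell_k=2\lambda\}\le1+\frac{\lambda^4}{\theta}\,\E\sum_{l<e(\tau)}a_l\le1+\lambda^4(1+3\lambda^4).
\]
There are at most $\lambda^4$ dates in $[\tau,\tau']$. Altogether $\E\nu\le9\lambda^8$.

\step{Step 4. The new model.} Let $0=\rho_0<\rho_1<\cdots$ be the marked dates, the sequence being frozen once it reaches $n$. The new model is $(Y_{\rho_j})_{j\le\lambda^9}$, with the extra counter $j$ and the rewards $H_{\rho_j}-H_{\rho_{j-1}}$. The bounds on its rewards and its cost follow from Step 1, and (\ref{Ma}) follows from optional stopping.

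Put $\rho=\rho_{\lambda^9}$. Then $\P(\rho<\tau')\le\P(\nu>\lambda^9)\le9/\lambda$. On this event, by (\ref{Ma}), the conditional gain from continuing after $\rho$ is at most $w(Y_\rho)\le\theta$. With (\ref{loss2}) we obtain $\E H_{\tau'\wedge\rho}\ge w(z)-\eta-14\theta/\lambda$. This is (\ref{Mb}) for the new model.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{stop}]
For $\delta\ge1$ set $\hat S_\delta=0$, at no cost. Let $s_*$ be a large universal integer. We build $\hat S_\eps$ from estimators $\hat S_\delta$ with $\delta\ge s_*\eps$, so the recursion terminates.

\step{Step 1. Parameters.} Put $s_1=\max(m,\lceil1/\eps\rceil,s_*)$ and $s_{i+1}=\lceil s_i^{9/10}\rceil$, and let $i_*$ be the last index with $s_i\ge s_*$. If $s_*$ is large enough, then
\begin{equation}\label{si}
s_{i+1}\le s_i^{19/20}\le s_i/3\quad(i\le i_*),\qquad\sum_{i\le i_*}\frac1{s_i}\le\frac1{132}.
\end{equation}
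For $1\le i\le i_*$ let $\delta_i=\eps s_i$, and define the deterministic functions
\[
G_0=G,\qquad G_i=\max\big(G,\ \E\hat S_{\delta_i}-2\delta_i\big),\qquad w_i=S-G_i .
\]
Since $|\E\hat S_{\delta_i}-S|\le\delta_i$, we have $\max(G,S-3\delta_i)\le G_i\le\max(G,S-\delta_i)$. By (\ref{si}),
\[
0\le w_i\le w_{i-1},\qquad w_i\le\theta_i:=3\delta_i .
\]
Also $w_1=w_0$, because $\delta_1\ge1$. Replacing $\E\hat S_{\delta_i}$ by the mean of $M$ independent calls estimates $G_i$, at any state, with $L^2$ error at most $\delta_i/\sqrt M$.

\step{Step 2. The models.} The chain $Z$ with rewards $G(Z_{k+1})-G(Z_k)$ is a $(w_0,0)$-model $\mathcal M_0$. For $1\le i\le i_*$ we obtain $\mathcal M_i$ from $\mathcal M_{i-1}$ in three moves:
\begin{itemize}
\item[--] lengthen it to $s_i^{20}$;
\item[--] apply Lemma \ref{average} with $w'=w_i\le w_{i-1}$, $\theta=\theta_i$ and $\gamma=\eps s_i^{-21}$;
\item[--] apply Lemma \ref{thin} with $\lambda=s_i^2$.
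\end{itemize}
Then $\mathcal M_i$ is a $(w_i,\eta_i)$-model, where $\eta_i=\eta_{i-1}+44\eps/s_i\le\eps/3\le\theta_i$. Its length is $s_i^{18}\le s_{i+1}^{20}$, and its rewards are bounded by $6\eps s_i^{21}$.

We must supply the estimator $\hat\varphi$. For $i\ge2$ we have $s_{i-1}\le s_i^{10/9}$. So the rewards of $\mathcal M_{i-1}$, the function $u=G_i-G_{i-1}\in[0,\theta_{i-1}]$, and the numbers $\delta_{i-1},\delta_i$ are all at most $\eps s_i^K$. For $i=1$ the rewards are at most $1\le\eps s_1$, and $u=0$. Empirical means therefore give the accuracy $\gamma$ with at most $s_i^K$ transitions of $\mathcal M_{i-1}$ and calls to $\hat S_{\delta_{i-1}}$, $\hat S_{\delta_i}$. By Lemma \ref{thin}, a whole transition of $\mathcal M_i$ also needs at most $s_i^K$ such transitions, calls and operations.

\step{Step 3. The estimator.} Since $s_{i_*}\le s_*^{10/9}$, the last model has length at most $K$ and rewards at most $K\eps$. Simulate a tree with $M$ successors at each node, and run backward induction with empirical means. Each layer adds at most $K\eps/\sqrt M$ to the $L^2$ error. So $K$ transitions give the value of this model within $\eps/3$ in $L^2$, and this value is within $\eps/3$ of $w_{i_*}(z)$. With $K$ further calls to $\hat S_{\delta_{i_*}}$ we estimate $G_{i_*}(z)$ within $\eps/3$. Let $\hat S_\eps(z)$ be the sum of the two estimates. Its $L^2$ error is at most $\eps$.

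\step{Step 4. The cost.} By (\ref{si}), $\prod_{j=i}^{i_*}s_j\le s_i^{20}$. The total number of direct calls to $\hat S_{\delta_i}$ is therefore at most $s_i^{A}$, and the rest of the work is at most $s_1^A$, for a universal $A$. The cost $T(\eps)$ satisfies
\[
T(\eps)\le s_1^A+\sum_{i\le i_*}s_i^A\,T(\eps s_i).
\]
We have $s_1\le2s_*m/\eps$ and $\sum_i1/s_i\le1/2$. By induction, $T(\eps)\le2(2s_*m)^A\eps^{-A-1}$.
\end{proof}

\subsection{Algorithms for the switching problem}

From now on an Euler step has unit cost. It uses one evaluation of the data and $O(d^2)$ operations. The first scheme below is exponential in the number of switches, and the second in the number of dates.

\begin{Lemma}\label{nest}
Suppose that $|f_i|,|g_i|,c_{ij}\le B$ with $B\ge1$, and that the costs satisfy the triangle inequality in {\bf (Hc)}. For $n\ge1$, $\bar V^{(n)}$ can be estimated within $\eps$ in $L^2$ at cost at most $(2mnB/\eps)^{Kn}$.
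\end{Lemma}

\begin{proof}
Let $u^r_i(k,x)\in[-2B,2B]$ be the discrete value function with at most $r$ switches. It is the value of a stopping problem for the Euler scheme in the fixed regime $i$. The running reward is $hf_i$, the reward at date $m$ is $g_i$, and the reward for stopping at $l<m$ is
\[
\Phi^r_i(l,\cdot)=\max_{j\ne i}\big(u_j^{r-1}(l,\cdot)-c_{ij}\big)\quad(r\ge1),\qquad\Phi^0_i=-2B .
\]
Let $\delta=\eps/(2n+2)$. We construct estimators $\hat u^r_i(k,x)\in[-2B,2B]$ with $L^2$ error at most $e_r=2(r+1)\delta$.

Given $\hat u^{r-1}$, define $\hat\Phi$ by replacing each $u_j^{r-1}$ in $\Phi^r_i$ by the mean of $M=\lceil4B^2mq/\delta^2\rceil$ independent calls. For $r=0$ take $\hat\Phi=\Phi^0_i$ and $e_{-1}=0$. Each mean has bias at most $e_{r-1}$ and variance at most $4B^2/M$. Along the Euler scheme, therefore,
\[
\Big\|\max_{k\le l<m}|\hat\Phi(l,\bar X_l)-\Phi^r_i(l,\bar X_l)|\Big\|_2\le e_{r-1}+2B\sqrt{mq/M}\le e_{r-1}+\delta .
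\]
Let $Z$ be the chain made of the date, the position, the accumulated running reward and the realized value of $\hat\Phi$. Its stopping reward lies in $[-4B,3B]$. The auxiliary randomness does not change the value of the problem with reward $\Phi^r_i$. So the value of the stopping problem for $Z$, at its random initial state, is within $e_{r-1}+\delta$ of $u_i^r(k,x)$ in $L^2$. We estimate it within $\delta$ by Proposition \ref{stop}, and project the result on $[-2B,2B]$. This defines $\hat u^r$.

A transition of $Z$ uses at most $qM$ calls to $\hat u^{r-1}$. So each level multiplies the cost by at most $(2mB/\delta)^K$. Finally $\bar V^{(n)}=u^n_1(0,0)$ and $e_n=\eps$.
\end{proof}

The next lemma is a recursive use of multilevel Monte Carlo \cite{Giles}, as in \cite{BJKK,SW}. We give the proof in order to record the dependence on $m$.

\begin{Lemma}\label{mlmc}
In $\Sc_{d,0}$, $\bar V$ can be estimated within $\eps$ in $L^2$ at cost at most $K^m\eps^{-4}$.
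\end{Lemma}

\begin{proof}
Here $\bar v_i=\bar v$ does not depend on $i$ and is bounded by $B=2\Lambda$. We define estimators $\hat v_{k,l}(x)$ of $\bar v(k,x)$ with $L^2$ error at most $B2^{-l}$. Put $\hat v_{k,0}=0$, and $\hat v_{m,l}=g$ for $l\ge1$. For $k<m$ and $l\ge1$ put
\[
\hat v_{k,l}(x)=\max_j\Big\{hf_j(x)+\sum_{r=1}^{l+1}T_{j,r}\Big\},
\]
where $T_{j,r}$ is the mean of $18q\,8^{l+1-r}$ independent copies of $(\hat v_{k+1,r}-\hat v_{k+1,r-1})(F_j(x,\vartheta))$, and the $T_{j,r}$ are independent.

By induction each copy has $L^2$ norm at most $3B2^{-r}$. Hence $\sum_rT_{j,r}$ has variance at most $B^24^{-l-1}/q$. Its mean is within $B2^{-l-1}$ of $\E\bar v(k+1,F_j(x,\vartheta))$. The maximum over the $q$ regimes thus has error at most $B2^{-l}$.

If $\hat v_{k+1,r}$ costs at most $C16^r$ for every $r$, with $C\ge1$, then $\hat v_{k,l}$ costs at most $KC\sum_{r\le l+1}8^{l+1-r}16^r\le KC16^l$. We take $l=\lceil\log_2(B/\eps)\rceil$.
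\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upper}]
We choose the parameters so that each approximation contributes at most $\eps/8$ to the $L^2$ error.

\step{Part (i).} Take $m=\lceil K(D/\eps)^{16}\rceil$ in Theorem \ref{disc} and $n=\lceil K\sqrt L\,\rceil$ in Proposition \ref{tails}. Lemma \ref{nest} with $B=\Lambda$ gives the result.

\step{Part (ii).} Take $m=\lceil K\eps^{-16}\rceil$ and $n=\lceil e^{K\sqrt L}\rceil$. Project $f_i,g_i,c_{ij}$ on $[-B,B]$. This preserves the triangle inequality, and changes $\bar V^{(n)}$ by at most
\[
(n+2)\sup\E\Big(\Lambda\big(1+\max_k|\bar X_k|\big)-B\Big)^+\le Kn/B,
\]
the supremum being over discrete strategies. With $B=Kn/\eps$, the logarithm of the cost in Lemma \ref{nest} is at most $Kn(L+\log n)\le e^{K\sqrt L}$.

\step{Part (iii).} For $\kappa=0$, use Theorem \ref{disc}(ii) and Lemma \ref{mlmc} with $m=\lceil K\eps^{-2}\rceil$. If $\kappa\le\eps^3/K_1$ with $K_1$ large, Corollary \ref{small} reduces the problem to this case. Otherwise $\kappa^{-2/3}\le K\mu$. Theorem \ref{disc}(i) and Corollary \ref{small} then allow $m\le\eps^{-K}$ and $n\le K\mu L$, and Lemma \ref{nest} gives the cost $\exp(K\mu L^2)$.
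\end{proof}

\section{Lower bounds}

In this section the constants are universal.

\begin{Theorem}\label{lower}
There are $\eps_0>0$ and $K$ such that, for all $\eps\le\eps_0$:
\begin{enumerate}
\item[\rm (i)] $\Cc(\eps,\Bc_{d,D})\ge(D/\eps)^{\min(d,\sqrt L)/K}$, if $d\ge3$ and $D\ge1$;
\item[\rm (ii)] $\Cc(\eps,\Lc_d)\ge\exp\big(e^{\sqrt L/K}\big)$, if $d\ge e^{\sqrt L}$;
\item[\rm (iii)] $\Cc(\eps,\Sc_{d,\kappa})\ge\exp(\mu/K)$, if $0\le\kappa\le\eps_0$ and $d\ge\mu$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Together with Theorem \ref{upper}, this gives the orders announced in the introduction. The examples for (i) and (ii) have all switching costs equal to $1$, so they satisfy the strict triangle condition of \cite{GKP}. For fixed $d\ge3$ and $\eps\to0$, part (i) gives the bound $\eps^{-d/K}$. In that regime an exponent linear in $d$, as in \cite{GKP}, cannot be avoided.
\end{Remark}

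We use two lemmas. The first is the classical hidden bump argument, see for instance \cite{Novak}.

\begin{Lemma}\label{needle}
Suppose that a class contains a problem of value $0$, and a random problem whose value is a.s. larger than $2\eps$. Suppose that at each fixed point their data differ with probability at most $\varpi$. Then the complexity of the class is at least $1/(2\varpi)$.
\end{Lemma}

\begin{proof}
Run a correct algorithm with $n$ evaluations on both problems, with the same internal randomness. The points queried in the first run are independent of the random problem. So the two outputs differ with probability at most $n\varpi$. With probability at least $1/2$ both outputs are within $\eps$ of the respective values, and then they differ.
\end{proof}

The second lemma produces problems with many optimal strategies. Let $Z$ be a coordinate of the state with uncontrolled dynamics and bounded volatility. Let $\psi$ be smooth with $|\psi|,|\psi'|\le1$, and denote by $\mathcal A\psi(X_t)$ the drift of $\psi(Z_t)$. Given a \emph{bonus} $\chi\ge0$, set
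\begin{equation}\label{design}
c_{ij}=1\ \ (i\ne j),\qquad f_2=-\mathcal A\psi,\quad g_2=\psi+\chi,\qquad f_i=0,\quad g_i=\chi\ \ (i\ne2).
\end{equation}
Then {\bf (Hc)} holds. Call a switch \emph{free} if it goes from $1$ to $2$ when $\psi(Z_t)=1$, or from $2$ to $1$ when $\psi(Z_t)=-1$.

\begin{Lemma}\label{free}
Under {\rm(\ref{design})} we have $J(\alpha)\le\E\chi(X_1)$, with equality if all switches are free. In particular $V=0$ when $\chi=0$.
\end{Lemma}

\begin{proof}
Put $\psi_2=\psi$ and $\psi_i=0$ for $i\ne2$. It\^o's formula for $\psi_{I_t}(Z_t)$ gives
\[
J(\alpha)=\E\Big[\chi(X_1)-\sum_{n=1}^N\big(1+\psi_{\iota_{n-1}}-\psi_{\iota_n}\big)(Z_{\tau_n})\Big].
\]
Each term of the sum is nonnegative, and it vanishes for a free switch.
\end{proof}

In the constructions below, unused coordinates stay at $0$. The \emph{tent} of an interval is the distance to its complement. A vector of tents of disjoint intervals is a $1$-Lipschitz function.

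\begin{proof}[\bf Proof of Theorem \ref{lower}(i)]
Let $1\le n\le d-2$. For $k=1,\dots,n$ let $\beta_k$ be the tent of the window $[\frac{k-1}n,\frac{k-1/2}n]$, so that $\int\beta_k=1/(16n^2)$. The state $(Z,S,Y)\in\R\times\R\times\R^n$ follows
\[
dZ_t=dW^1_t,\qquad dS_t=D\,dt,\qquad dY^k_t=\one_{\{I_t=2\}}D\beta_k(S_t/D)\,dt .
\]
For a large universal $a$, choose a smooth $\psi$ equal to $1$ on $[-1,1]$ and to $-1$ outside $(-a,a)$, which is bounded by $1$ together with its first three derivatives. Let $\xi$ be uniform in the cube $[0,D/(16n^2)]^n$, and use (\ref{design}) with the bonus
\[
\chi=\big(\sqrt\eps-|y-\xi|\big)^+ .
\]
This problem, and the one with $\chi=0$, belong to $\Bc_{d,D}$.

Let $E$ be the event that, for every $k$, $|Z|\le1$ throughout window $k$, $Z_{(k-1/4)/n}\in[a,a+1]$, and $|Z_{k/n}|\le1/2$. Given the previous conditions, the first one has probability at least $1/K$, and each of the other two has probability at least $e^{-Kn}$. Hence $\P(E)\ge e^{-Kn^2}$.

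Choose $u_k$ in window $k$ with $D\int_{u_k}^1\beta_k=\xi_k$. Schedule a switch to regime $2$ at time $u_k$, and a return to regime $1$ at time $(k-1/4)/n$. As soon as a scheduled switch is not free, cancel it and all later ones. On $E$ nothing is cancelled and $Y_1=\xi$. By Lemma \ref{free},
\[
V\ge\sqrt\eps\,e^{-Kn^2}.
\]
Take $n=\min(d-2,\lfloor\sqrt L/K_1\rfloor)$ with $K_1$ large. For small $\eps$ we get $V\ge\eps^{3/4}>2\eps$. At a fixed point, the bonus is nonzero with probability at most $(32n^2\sqrt\eps/D)^n\le(\eps/D)^{n/4}$. Lemma \ref{needle} concludes.
\end{proof}

\begin{Remark}
Nondegenerate noise does not restore a polynomial cost. Take $D=\sqrt d$ and $\sigma_i=I_d$ in this construction, with $d\ge L^6$. On $E$, the same strategy gives $|Y_1-\xi|\le\sup_t|W^2_t|+|(W_1^3,\dots,W_1^{n+2})|$. This bound is independent of $E$, and is at most $K\sqrt n$ with probability at least $1/2$. Use the bonus $\min\big(1,(K\sqrt n+1-|y-\xi|)^+\big)$. Then $V>2\eps$, and Lemma \ref{needle} applies with $\varpi\le(Kn^{5/2}/\sqrt d)^n\le d^{-n/4}$. So at least $d^{\sqrt L/K}$ evaluations are needed, in contrast with the semilinear case \cite{HJKN}.
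\end{Remark}

\begin{proof}[\bf Proof of Theorem \ref{lower}(ii)]
Let $n\ge2$ and $R=(8\pi n)^2$. Cut $[1/2,1]$ into $2n$ equal intervals, called in turn pause $1$, window $1$, pause $2$, and so on. Let $\beta_k$ be the tent of window $k$. Its integral is $\rho=1/(64n^2)$. The state $(U,Z,S,Y)\in\R^3\times\R^n$ follows
\[
dU_t=(1+U_t)\,dW^1_t,\quad dZ_t=\min(U_t^+,R)\,dt,\quad dS_t=dt,\quad dY^k_t=\one_{\{I_t=2\}}\beta_k(S_t)\,dt .
\]
Use (\ref{design}) with $\psi(z)=\cos(z/\sqrt R)$ and $\chi=(\rho/2-|y-\xi|)^+$, where $\xi$ is uniform in $\{0,\rho\}^n$. The function $f_2=\min(u^+,R)R^{-1/2}\sin(z/\sqrt R)$ is $\sqrt2$-Lipschitz. So this problem, and the one with $\chi=0$, belong to $\Lc_d$.

Since $1+U_t=\exp(W^1_t-t/2)$, the event $E=\{U_t\ge R\text{ on }[1/2,1]\}$ has probability at least $e^{-K(\log n)^2}$. On $E$, the phase $Z/\sqrt R$ increases by $2\pi$ during each pause. Thus $\psi(Z)$ takes both values $\pm1$ there.

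During pause $k$, aim at regime $2$ if $\xi_k=\rho$ and at regime $1$ otherwise. If a switch is needed, make it at the first moment of the pause at which it is free, if there is one. On $E$ we obtain $Y_1=\xi$, so $V\ge(\rho/2)e^{-K(\log n)^2}$. This exceeds $2\eps$ for $n=\lfloor e^{\sqrt L/K_1}\rfloor$ with $K_1$ large and $\eps$ small. The $2^n$ bonuses are positive on disjoint sets, and Lemma \ref{needle} gives the lower bound $2^{n-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}(iii)]
This time the regime acts on the volatility, and the state records where a three-dimensional Brownian motion was while regime $2$ was in use.

\step{Step 1. Dynamics.} Let $M=n^3$ and $\Gamma=\{0,\dots,n-1\}^3$. For $e\in\Gamma$ define on $\R^3$
\[
\beta_e(z)=\big(1/4-{\rm dist}(z,e+n\Z^3)\big)^+ .
\]
These functions have disjoint supports, and $(\beta_e)_e$ is $1$-Lipschitz. The state $(Z,Y)\in\R^3\times\R^\Gamma$ is given by
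\[
Z=(W^1,W^2,W^3),\qquad dY^e_t=\one_{\{I_t=2\}}M^{-1/2}\beta_e(\sqrt M\,Z_t)\,dW^4_t .
\]
We take $f_i=0$ and $c_{ij}=\kappa$ for $i\ne j$. With $g=0$ the value is $0$.

\step{Step 2. Occupation times.} Put $\zeta_e=\sqrt M\int_0^1\beta_e(\sqrt MZ_t)\,dW_t^4$ and $p_e=\E\min(|\zeta_e|,1)$. We claim that
\begin{equation}\label{occ}
\sum_{e\in\Gamma}p_e\ge4\gamma M
\end{equation}
for a universal $\gamma>0$. Given $Z$, the variable $\zeta_e$ is centered Gaussian with variance $T_e=\int_0^M\beta_e(B_t)^2dt$, where $B_t=\sqrt MZ_{t/M}$ is a standard Brownian motion.

The function $\sum_e\beta_e^2$ is $\Z^3$-periodic and does not depend on $n$. The law of $B_t$ modulo $\Z^3$ has a density bounded below for $t\ge1/2$. Hence $\sum_e\E T_e\ge M/K$.

From any starting point and for $t\ge1$, the probability that $\beta_e(B_t)\ne0$ is at most $K(t^{-1/2}+1/n)^3\le K(t^{-3/2}+1/M)$. So $\E T_e\le K_2$ from any starting point, for some $K_2\ge1$. The Markov property then gives $\E T_e^2\le2K_2\E T_e$. For $a=1/(12K_2)$ we have $\min(|x|,1)\ge ax^2-a^2x^4$, and therefore
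\[
p_e\ge a\,\E T_e-3a^2\,\E T_e^2\ge a\,\E T_e/2 .
\]
This proves (\ref{occ}).

\step{Step 3. The bonus.} For $\xi\in\{-1,1\}^\Gamma$ take as terminal gain, in all regimes,
\[
g_\xi(y)=\frac1{\sqrt M}\Big(\frac1M\sum_e\xi_e\min(M|y_e|,1)-\gamma\Big)^+ .
\]
It is bounded by $1$, and $1$-Lipschitz by the Cauchy--Schwarz inequality. So the problem belongs to $\Sc_{d,\kappa}$ if $d\ge M+3$. Let $\xi$ be uniform on the set where $\sum_{e:\,\xi_e=1}p_e\ge2\gamma M$. By (\ref{occ}) and symmetry, this set contains at least half of the sign vectors. By Hoeffding's inequality, $\P(g_\xi(y)\ne0)\le2e^{-\gamma^2M/2}$ for every fixed $y$.

Consider the following strategy. Whenever $\sqrt MZ$ is in the support of some $\beta_e$, be in regime $2$ if $\xi_e=1$ and in regime $1$ otherwise. Elsewhere keep the current regime. Between two switches $Z$ moves by at least $1/(2\sqrt M)$. The sum of the squares of these martingale increments has expectation at most $3$, so $\E N\le1+12M\le13M$. Moreover $MY_1^e=\zeta_e\one_{\{\xi_e=1\}}$. By Jensen's inequality,
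\[
V\ge\gamma M^{-1/2}-13\kappa M .
\]
This exceeds $2\eps$ if $M\le\mu/K_1$ with $K_1$ large. We take the largest cube $M$ with this property, and conclude by Lemma \ref{needle}.
\end{proof}

\end{document}
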